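\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Whit}{Whit}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Kb}{\bar{\mathcal{K}}}
\newcommand{\Pb}{\bar{\mathcal{P}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Loc}{\mathcal{M}_{\mathrm{dR}}(U)}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\So}{\Sigma^{\circ}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
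\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title{Ramified geometric Langlands in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a categorical geometric Langlands correspondence for irreducible flat connections of any rank on an open curve in characteristic $p$, with irregular singularities allowed. It identifies quasi-coherent sheaves on the stack of these connections with Whittaker $D$-modules on the stack of bundles with full level structure, and it satisfies the Hecke eigenproperty. For $p$ above an explicit bound, no condition is imposed on the singularities of the spectral curves, even over the punctures. For families of spectral curves which are smooth away from the punctures, the correspondence holds for every $p$.
\end{abstract}

\tableofcontents

\section{Introduction}

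Let $X$ be a smooth connected projective curve of genus $h$ over an algebraically closed field $k$ of characteristic $p>0$. We fix a rank $n$ and an effective divisor $D$ of degree at least $3$, not necessarily reduced, and put $U=X\setminus D$. Frobenius twists are written $X'$, $D'$, $U'$.

The $p$-curvature of a rank $n$ flat connection on $U$ has a characteristic polynomial whose coefficients are pluricanonical forms on $U'$. We bound their poles by asking the polynomial to lie in
$$\A_D=\bigoplus_{i=1}^n H^0(X',L^{i}),\qquad L=\Omega^1_{X'}(D').$$
Every connection on $U$ satisfies this condition once the multiplicities of $D$ are large enough. The points of $\A_D$ define spectral curves of arithmetic genus
$$g=n^2(h-1)+1+\tbinom n2\deg D .$$
Let $B=B_D\subset\A_D$ be the open subset of integral curves. A connection lies over $B$ precisely when it is irreducible. We denote by $\Loc\to B$ the stack of these connections (Definition \ref{defi:loc}). No extension over the punctures is part of the data, so this stack is not algebraic.

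On the automorphic side we consider bundles trivialised on the formal neighbourhood of $D$. The Whittaker reduction of the cotangent bundle of their moduli stack classifies meromorphic Higgs bundles with a cyclic vector near the punctures. Its restriction to $B$ is a scheme $W$, on which crystalline differential operators define an Azumaya algebra, up to Morita equivalence. Let $\Whit$ be the derived category of modules over it (Definition \ref{defi:whit}). The ramified geometric Langlands programme (see \cite{FG}) leads one to expect the following statement.

\begin{thm}\label{thm:main}
Assume $p>2g-1$. There is an equivalence of derived categories, linear over $B$,
$$\Psi\colon \Whit\xrightarrow{\ \sim\ }\QCoh(\Loc).$$
It carries the Hecke operator along $U$ to the tensor product with the universal connection.
\end{thm}

In particular $\QCoh(\Loc)$ is compactly generated. The bound on $p$ is the one under which Arinkin's autoduality \cite{Ar} is used in \cite{Gr}. It is needed only because of singular points of spectral curves lying over $U'$.

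\begin{thm}\label{thm:allp}
Let $p$ be arbitrary. Let $S$ be a separated $B$-scheme of finite type, such that the spectral curves parametrised by $S$ are smooth at all points over $U'$. Then the conclusion of Theorem \ref{thm:main} holds over $S$.
\end{thm}

Every irreducible differential module over $k(X)$ is covered by Theorem \ref{thm:allp} for a suitable $D$. The proofs also give eigensheaves whose level is bounded by the order of the poles.

\begin{cor}\label{cor:eigen}
Let $(E,\nabla)$ be a bundle on $X$ with an irreducible connection whose poles are bounded by $D$. Assume that $p>2g-1$, or that its spectral curve is smooth at all points over $U'$. Then $(E,\nabla)|_U$ is the Hecke eigenvalue of a non-zero Whittaker $D$-module of level $D$.
\end{cor}

The subject begins with Bezrukavnikov and Braverman \cite{BB}, who treated unramified connections with smooth spectral curve. Groechenig \cite{Gr} extended their equivalence to integral spectral curves, and Theorem \ref{thm:main} is the ramified counterpart of his result. Chen and Zhu \cite{CZ} treated reductive groups, and Travkin \cite{Tr} the quantum correspondence. Tame ramification with parabolic structures was studied by Nevins \cite{Nev} and Shen \cite{Sh}. We know of no earlier equivalence in characteristic $p$ and rank $n>1$ with irregular singularities or full level structure.

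In characteristic zero, Arinkin and Fedorov \cite{AF} established an irregular example in rank two on $\mathbb P^1$. Dhillon, Fedorov and Pantev \cite{DFP} recently proved a local duality for Higgs bundles, over the locus where the cameral or spectral cover of the disc is smooth. In rank one our theorem is a form of geometric class field theory, due to Rosenlicht, Deligne, Contou-Carr\`ere and Laumon \cite{Se,CC,La}, and we use their ideas throughout.

The main difficulty comes from spectral curves which are singular over $D'$. They cannot be discarded. For instance, if $n\geq2$, every connection which extends over one of the punctures has such a spectral curve. In a family, singular points may travel from $U'$ into $D'$, and the usual duality of commutative group stacks no longer applies. We proceed in three steps.
\begin{enumerate}
\item We construct the integral kernel over all of $B$.
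\item Over a single point of $B$, neither side sees the singularities above $D'$. We may normalise them, and obtain an equivalence from autoduality and Cartier duality.
\item A functor can be an equivalence on all fibres without being an equivalence. We show that $\Loc$ is a colimit of $\Gm$-gerbes over \emph{proper flat} $B$-spaces. This forces $\Psi$ to commute with infinite products, and for such functors the fibrewise statement suffices.
\end{enumerate}

We make no claim about reducible connections. As in \cite{BB,Gr}, categories of $D$-modules localised over the Hitchin base are defined by means of Azumaya algebras.

\section{$D$-modules and twisted sheaves}

A prestack is a functor on ordinary affine schemes. We write $\QCoh(Z)$ for the limit of the unbounded derived $\infty$-categories of the affine schemes mapping to $Z$. This construction turns colimits into limits and satisfies fppf descent. Functors are derived, except for the direct image $j_*$ along an open immersion. We abbreviate ``maximal Cohen--Macaulay'' to MCM.

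\subsection{The Azumaya algebra of a one-form}

Let $Y=Y_0^{(1)}$ be a smooth $k$-scheme. Crystalline differential operators on $Y_0$ form an Azumaya algebra $\Dd_{Y_0}$ on $T^*Y$ \cite{BMR}. Its pullback along a one-form $\omega\colon Y\to T^*Y$ is denoted by $\Dd_\omega$.

For $T\to Y$, an \emph{$\omega$-twisted sheaf} on $T$ is a module over $\Dd_\omega|_T$. Equivalently, it is a sheaf on $Y_0\times_YT$ with a flat connection relative to $T$, of $p$-curvature $\omega$. We call it invertible if this sheaf is a line bundle. The derived category is written $\QCoh(T,\omega)$. We use the following facts (see \cite[\S3]{BB}).
\begin{itemize}
\item By Cartier descent, $0$-twisted sheaves are ordinary sheaves. The tensor product of connections adds the twists.
\item If $T\to Y$ factors through a morphism $f\colon Y_1\to Y$ of smooth schemes, then inverse image identifies $\omega$-twisted and $f^*\omega$-twisted sheaves on $T$. This respects tensor products and composition.
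\item Invertible $\omega$-twisted sheaves exist \'etale locally on $Y$.
\item $\Dd_{Y_0}$ is canonically Morita equivalent to $\Dd_\lambda$, where $\lambda$ is the tautological form on $T^*Y$.
\end{itemize}
Local properties of twisted sheaves are defined by untwisting \'etale locally.

\subsection{A fibrewise criterion}

\begin{lemma}\label{lemma:criterion}
Let $S$ be a separated scheme of finite type over $k$. Let $\Psi$ be a colimit-preserving $\QCoh(S)$-linear functor between presentable stable categories. Suppose that $\Psi$ preserves products, and that its base change to every geometric point $\Spec K\to S$ is an equivalence. Then $\Psi$ is an equivalence.
\end{lemma}

\begin{proof}
Since $\Psi$ preserves limits, it has a left adjoint $\Phi$. The adjunction is $\QCoh(S)$-linear, because $\QCoh(S)$ is generated under colimits by dualisable objects. It therefore induces an adjunction on $K$-module objects, and this is the base change to $K$.

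Let $N$ be the cone of the unit or the counit at some object. By assumption $N\otimes K=0$ for every $K$. Thus $N$ is annihilated by the residue fields of all points of $S$. These generate $\QCoh(S)$ as a localising subcategory: apply \cite{Nee} to the terms of a finite affine \v Cech resolution of $\Oo_S$. Hence $N=0$.
\end{proof}

\section{Local systems on an open curve}

In this section $p$ is arbitrary.

\subsection{The BNR correspondence}

Let $\pi\colon\Sigma\to X'\times B$ be the universal spectral curve, inside $\operatorname{Tot}(L)\times B$. We put $\Delta=\pi^{-1}(D'\times B)$ and $\So=\Sigma\setminus\Delta$. The smooth locus of $\So\to B$ is denoted by $C$. The inclusion $\So\subset T^*U'\times B$ provides a one-form $\lambda$ on $\So$.

Since $\deg D\geq3$, the bundle $L$ is very ample. Passing through a given point of $\operatorname{Tot}(L)$ is one affine-linear condition on $\A_D$, so $\So$ is smooth over $k$. For $n\geq2$, being singular at that point imposes three independent conditions, as one sees by varying the last two coefficients. Hence $\Sigma\to B$ is smooth over a dense open subset of $B$.

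A \emph{rank one family} on a family of integral curves over $T$ is a finitely presented $T$-flat sheaf whose fibres are torsion-free of rank one. It is invertible on the smooth locus.

\begin{prop}[{\cite[\S3.3]{Gr}}]\label{prop:bnr}
Let $T$ be a $B$-scheme. Relative rank $n$ connections on $U\times T$ with characteristic polynomial $T\to B$ are equivalent to $\lambda$-twisted rank one families $\F$ on $\So_T$.
\end{prop}

In \emph{loc.\ cit.} the condition is that the direct image of the $\Dd_U$-module be locally free of rank $pn$, with the expected characteristic polynomial. On integral curves the first requirement defines rank one families. The second is then automatic, as it can be checked where $\F$ is invertible.

A connection is \emph{irreducible} if it has no proper non-zero invariant subbundle. Such a subbundle factors the characteristic polynomial. Conversely, let $f$ be an irreducible factor over $k(X')$, and let $\psi$ be the $p$-curvature. By Tsen's theorem $\Dd_U$ splits over the field defined by $f$, so $\ker f(\psi)$ contains a subconnection of rank $\deg f$. Irreducibility is therefore equivalent to integrality of the spectral curve.

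\subsection{Connections with bounded poles}

Let $\M_D$ be the algebraic stack of rank $n$ bundles $E$ on $X$ with an irreducible connection $\nabla\colon E\to E\otimes\Omega^1_X(D)$. Vector fields vanishing along $D$ are stable under $p$-th powers, so the $p$-curvature defines a map $\M_D\to B$, as in \cite{LP}.

The next result combines standard arguments; compare \cite{Lan} for properness and \cite{CL} for the nilpotent cone. We give the proof because $p$ and $D$ are arbitrary.

\begin{prop}\label{prop:MD}
The stack $\M_D$ is smooth over $k$ and flat over $B$. The part of fixed degree is a $\Gm$-gerbe over an algebraic space which is proper over $B$.
\end{prop}

\begin{proof}
\emph{Smoothness.} A non-zero horizontal map between irreducible connections is injective. In particular, horizontal endomorphisms of $E$ are scalars. The obstruction space is dual to the space of horizontal sections of $\End E(-D)$, which is zero. Hence $\M_D$ is smooth, of dimension $n^2\deg L=\dim B+g-1$, and it is a $\Gm$-gerbe over an algebraic space.

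\emph{Properness.} No step of the Harder--Narasimhan filtration of $E$ is invariant. Consecutive slopes therefore differ by at most $\deg L$, which gives boundedness in each degree.

Let $R$ be a discrete valuation ring over $B$, and take a point of $\M_D$ over its fraction field. Let $\xi$ be the generic point of the special fibre of $X_R$. Choose a coordinate vector field $\partial$ and a rational basis $(e_i)$. The operator $\nabla_\partial^p$ satisfies a monic equation of degree $n$ over $\Oo_\xi$. Hence the vectors $\nabla_\partial^je_i$ with $j<pn$ span an invariant lattice at $\xi$. This lattice defines a reflexive, hence locally free, extension to $X_R$, and so an $R$-point of $\M_D$. An isomorphism between the generic fibres of two $R$-points can be rescaled to be regular and non-zero on the special fibre. It is then injective there, and bijective since the degrees agree.

\emph{Flatness.} It suffices to show that the fibres have dimension at most $g-1$. Consider the stack of all $t$-connections with poles bounded by $D$, for $t\in\mathbb A^1$. Map it to an affine space by $t$ and the characteristic polynomial of the $p$-curvature $\nabla_\partial^p-t^{p-1}\nabla_{\partial^{[p]}}$. This map is $\Gm$-equivariant, and $(E,t\nabla)$ specialises to $(E,0)$. By semicontinuity of fibre dimension it remains to bound the dimension of the stack of nilpotent Higgs fields $\varphi\colon E\to E\otimes\Omega_X^1(D)$.

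We stratify by generic Jordan type and record the flag of kernels of the powers of $\varphi$. Let $\mathfrak n\subset\mathfrak p\subset\End E$ be the associated nilpotent and parabolic subbundles. Deformations of the flag together with $\varphi$ are controlled by
$$[\varphi,-]\colon\mathfrak p\to\mathfrak n\otimes\Omega^1_X(D).$$
Generically the centraliser of $\varphi$ lies in $\mathfrak p$ and has the same rank as $\mathfrak p/\mathfrak n$. So this map is generically surjective, and there are no obstructions. Since $\mathfrak p/\mathfrak n$ has degree zero, the stratum has dimension at most
$$\chi(\mathfrak n\otimes\Omega^1_X(D))-\chi(\mathfrak p)=n^2(h-1)+\operatorname{rk}\mathfrak n\cdot\deg D\leq g-1.\qedhere$$
\end{proof}

\subsection{Forgetting the extension}

\begin{defi}\label{defi:loc}
The prestack $\Loc$ assigns to an affine $B$-scheme $T$ the groupoid of those connections $(E,\nabla)$ as in Proposition \ref{prop:bnr} for which $E$ can be extended to a vector bundle on $X\times T$.
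\end{defi}

The extension is not part of the data, and over a field it always exists. Requiring its existence reflects the usual convention that local systems on a punctured disc are connection matrices modulo gauge transformations. Sheafification does not change $\QCoh(\Loc)$, so we speak of a stack.

By a \emph{test stack} we mean a $\Gm$-gerbe over a proper flat $B$-space, which carries a vector bundle of weight one and positive rank. We regard $B$ as a closed subscheme of $B_{ND}$ for $N\geq1$, and put $\M_N=\M_{ND}\times_{B_{ND}}B$.

\begin{lemma}\label{lemma:presentation}
The prestack $\Loc$ is the colimit of a simplicial prestack whose terms are increasing unions of test stacks. Each of these maps to $\Loc$ through some $\M_N$.
\end{lemma}

\begin{proof}
The map $\bigcup_N\M_N\to\Loc$ is essentially surjective on affine schemes, so $\Loc$ is the colimit of its \v Cech nerve. The $i$-th term classifies a connection together with extensions $E_0,\dots,E_i$ of the underlying bundle. It is the union over $N$ of the substacks defined by
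$$(E_0,\nabla)\in\M_N,\qquad|\deg E_0|\leq N,\qquad E_0(-ND)\subset E_1,\dots,E_i\subset E_0(ND).$$
Locally on $\M_N$ we can trivialise $E_0(ND)/E_0(-ND)$, and the last condition then defines a product with a fixed projective scheme. The claim follows from Proposition \ref{prop:MD} applied to $ND$. The fibre of $E_0$ at a point of $X$ has weight one.
\end{proof}

Thus $\QCoh(\Loc)$ is a limit of categories $\QCoh(T)$ with $T$ a test stack. Passing to module objects commutes with limits, and each $T$ is flat over $B$. For a geometric point $b\colon\Spec K\to B$ we conclude that
\begin{equation}\label{eq:basechange}
\QCoh(\Loc)\otimes_{\QCoh(B)}\QCoh(\Spec K)=\QCoh(\Loc_b).
\end{equation}
The same holds with $B$ replaced by a separated $B$-scheme $S$.

\subsection{Hitchin fibres}\label{ssec:fibres}

Fix a geometric point $b\colon\Spec K\to B$. Let $\tilde\Sigma$ be obtained from $\Sigma_b$ by normalising the points of $\Delta_b$ only. It is an integral curve with planar singularities and arithmetic genus at most $g$, and it is smooth along $\infty=\tilde\Sigma\setminus\So_b$.

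Let $P$ be the stack of rank one families on $\tilde\Sigma$. Let $\Gamma$ be the group of line bundles $\Oo(\gamma)$ on $\tilde\Sigma$ trivialised on $\So_b$. It is the product, over the points of $\infty$, of copies of the affine Grassmannian of $\Gm$. In particular it is a union of finite $K$-schemes $\Gamma_i$.

The Brauer group of a curve over $K$ vanishes \cite[\S1]{Gro}. We may thus choose an invertible $\lambda$-twisted sheaf $\F_0$ on $\So_b$.

\begin{prop}\label{prop:fibre}
The map $r\colon P\to\Loc_b$, $F\mapsto\F_0\otimes F|_{\So_b}$, is a $\Gamma$-torsor for the fppf topology.
\end{prop}

\begin{proof}
The sheaf $\F_0$ is a line bundle on $X\times_{X'}\So_b$. Extend it to a coherent sheaf on $X\times_{X'}\tilde\Sigma$ which is locally free over $\tilde\Sigma$. Tensoring with $F$ and pushing forward to $X$ extends the bundle underlying $r(F)$. So $r$ is well defined. Rank one families are invertible near $\infty$, and therefore $P\times_{\Loc_b}P=\Gamma\times P$.

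It remains to extend a rank one family from $\So_b\times\Spec R$ to $\tilde\Sigma\times\Spec R$, fppf locally on $R$. We may assume $R$ to be of finite type over $K$. By Beauville--Laszlo gluing it is enough to trivialise a given line bundle on $\Spec R(\!(s)\!)$. Gabber's formula \cite[\S3.1]{BC} gives a functorial isomorphism
$$\Pic R(\!(s)\!)\cong\Pic R[s^{-1}]\oplus H^1_{\text{\'et}}(R,\mathbb Z).$$
Classes in the second summand vanish \'etale locally. For the first, adjoin all $p$-power roots of a set of generators of $R$. The result $R_\infty$ is a union of finite free $R$-algebras. Its reduction is perfect, hence seminormal. By Traverso and Swan \cite{Sw} this implies $\Pic R_\infty[s^{-1}]=\Pic R_\infty$. Our class thus comes from the base after a finite free extension of $R$, and it is then Zariski locally trivial on the base.
\end{proof}

\section{Geometric Langlands with ramification}

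\subsection{The Whittaker category}

Rank one families on $\Sigma$ correspond, by $G\mapsto V=\pi_*G$, to Higgs bundles $\varphi\colon V\to V\otimes L$. They form a stack which is flat over $B$. Its fibres are reduced local complete intersections in which line bundles are dense \cite{AIK}. A non-zero meromorphic endomorphism commuting with $\varphi$ is generically invertible. Considering its determinant, we obtain:
\begin{equation}\label{eq:vanishing}
\text{no non-zero section of $\End V\otimes N$ commutes with $\varphi$ if $\deg N<0$.}
\end{equation}
For $N=\Oo(-D')$ this shows, by Serre duality, that the stack is smooth over $k$.

For $m\geq1$ let $W_m$ classify rank one families $G$ with a trivialisation $\tau$ of $G|_{m\Delta}$. Such a $G$ is invertible near $\Delta$. The scheme $W_m$ is smooth over $k$, and its part $W_m^d$ of degree $d$ is of finite type. Let $j\colon J_m\subset W_m$ be the open subscheme of line bundles. It is a smooth group scheme over $B$, which acts on $W_m$. We put $W=\varprojlim W_m$; the transition maps are smooth and affine.

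Let $\Bun_D$ be the stack of rank $n$ bundles on $X$ trivialised along $D$. Then $T^*\Bun_D^{(1)}$ classifies Higgs bundles $(V,\varphi)$ with a basis of $V|_{D'}$. Fix a trivialisation $\eta$ of $L|_{D'}$ and put $y=\varphi/\eta$. The basis $\tau,y\tau,\dots,y^{n-1}\tau$ defines a map
$$W_1\to T^*\Bun_D^{(1)}.$$
It identifies $W_1$ with the locus over $B$ where the moment map $y$ for $\GL_n(\Oo_{D'})$ is a companion matrix. Companion matrices form the Kostant slice, so $W_1$ is the Whittaker reduction.

The algebra of differential operators on $\Bun_D$ restricts, up to Morita equivalence, to $\Dd_\theta$ \cite[\S3]{BB}. Here $\theta$ is the pullback of the tautological form. Its value on a tangent vector is the Serre duality pairing of $\varphi$ with the Kodaira--Spencer class in $H^1(\End V(-D'))$.

\begin{defi}\label{defi:whit}
Whittaker $D$-modules of level $D$ over $B$ are the objects of $\QCoh(W_1,\theta)$. The Whittaker category at full level is $\Whit=\QCoh(W,\theta)$. Its version over a $B$-scheme $S$ is $\QCoh(W_S,\theta)$.
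\end{defi}

The tower $(W_m)$ is cofinal with the tower of Whittaker reductions for the divisors $ND$, restricted to $B$ (see the proof of Lemma \ref{lemma:existence}). Thus $\Whit$ is the limit of the categories of finite level under direct images. This parallels Raskin's description of Whittaker categories in characteristic zero \cite{Ra}.

Let $\Hh_m$ classify $G^+\in W_m$ and $z\in\So$, together with an invertible quotient of $z^*G^+$. We write $G\subset G^+$ for the kernel. There are maps $u,u'\colon\Hh_m\to W_m\times_B\So$ and $v,v'\colon\Hh_m\to W_m$, given by
$$u=(G,z),\quad v=G^+,\qquad u'=(G^+,z),\quad v'=G.$$
The involution $\iota\colon G\mapsto G^\vee$ exchanges $(u,v)$ with $(u',v')$.

\begin{lemma}\label{lemma:theta}
The scheme $\Hh_m$ is smooth over $k$. With the appropriate sign convention for Serre duality, $v^*\theta=u^*(\theta+\lambda)$.
\end{lemma}

\begin{proof}
Consider the map from $W_m\times U'$ which sends $(V^+,\varphi,x)$ to the point $x$, the vector space $V^+_x$ and its twisted endomorphism $\varphi_x$. By Serre duality and \eqref{eq:vanishing} with $N=\Oo(x-D')$, this map is smooth. The scheme $\Hh_m$ is its base change to the smooth stack of endomorphisms with an invariant hyperplane. So $\Hh_m$ is smooth, and the locus where $\varphi_x$ has distinct eigenvalues is dense in it.

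On that locus, choose a coordinate $t$ and a formal basis of $V^+$ near $x$ consisting of eigenvectors. The bundle $V$ arises by multiplying one basis vector by $t-t(x)$. We compute the two Kodaira--Spencer classes of a tangent vector $\xi$ with the same first-order trivialisation away from $x$. Their principal parts differ, up to a universal sign, by
$$\operatorname{diag}\Big(\frac{\xi(t(x))}{t-t(x)},0,\dots,0\Big).$$
The residue pairing of this matrix with $\varphi$ is $\lambda(\xi)$.
\end{proof}

Following \cite{BB,Gr}, we can now define the \emph{Hecke operator}
$$\mathbb H=u_*v^*\colon\QCoh(W_m,\theta)\to\QCoh(W_m\times_B\So,\theta+\lambda),$$
and likewise for $W$. Recall that a $\lambda$-twisted sheaf on $\So$ is a family of $D$-modules on $U$.

Let $H^d$ be the relative Hilbert scheme of $d$ points on $\So/B$. It contains the symmetric power $C^{(d)}$ as an open subset; all powers of $C$ are taken over $B$. The Abel map
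$$a_d\colon H^d\to W_m^{-d},\qquad Z\mapsto I_Z,$$
has as its fibre over $G$ the space of maps $G\to\Oo$ restricting to $\tau^{-1}$. For $d\gg0$, depending on $m$, the sheaves $G^\vee(-m\Delta)$ are globally generated and have no $H^1$. Then $a_d$ is an affine space bundle \cite{AK}, and $C^{(d)}$ meets each of its fibres over $J_m$. Consequently, for $d\gg0$:
\begin{itemize}
\item $H^d$ is smooth over $k$, and $C^d\to J_m^{-d}$ is faithfully flat and generically smooth;
\item $C^{(d)}$ is dense in every fibre of $H^d\to B$ and contains the generic fibre.
\end{itemize}
We write $a\colon C\to J_m$ for the map $z\mapsto\Oo(-z)$.

\begin{cor}\label{cor:additive}
The action map $J_m\times_BW_m\to W_m$ pulls $\theta$ back to $\theta+\theta$, and $a^*\theta=-\lambda$. These properties determine $\theta$. Moreover $\iota^*\theta=-\theta$.
\end{cor}

\begin{proof}
Along the unit section, the bundle $\pi_*\Oo=\bigoplus L^{-i}$ and its basis are constant, so $\theta$ pulls back to zero. Iterating Lemma \ref{lemma:theta} gives
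$$\theta\big(G(-\textstyle\sum z_i)\big)=\theta(G)-\sum\lambda(z_i).$$
Pullback of forms along $C^d\to J_m^{-d}$ is injective for $d\gg0$. This proves additivity and uniqueness in these degrees, and the other degrees follow by taking differences. The remaining assertions hold because $J_m$ is dense in $W_m$.
\end{proof}

\subsection{Splittings on generalised Jacobians}

For a finite flat scheme $Z$ and a line bundle $F$ on it, we write $\Nm_Z(F)=\det(F)\otimes\det(\Oo_Z)^{-1}$. We need this norm for twisted sheaves.

\begin{lemma}\label{lemma:norm}
Let $\F$ be a $\lambda$-twisted rank one family on $\So_T$. Then $\F^{\boxtimes d}$, with its permutation action, descends from $T\times_BC^d$ to an invertible $(-a_d^*\theta)$-twisted sheaf $\Nm(\F)$ on $T\times_BC^{(d)}$. For $d\gg0$ it extends canonically to the open subset of $T\times_BH^d$ where $\F$ is invertible along $Z$. The construction commutes with base change, and $\Nm(\F\otimes F)=\Nm(\F)\otimes\Nm(F)$ for line bundles $F$.
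\end{lemma}

\begin{proof}
Any finite subset of $\So$ has an \'etale neighbourhood $Y$ with an invertible $\lambda$-twisted sheaf of the form $\E=(\Oo,d+\omega)$. On the smooth locus the form $\sum\omega(z_i)$ descends to the relative symmetric power. In formal coordinates this follows from
$$d\log\prod_i(1-st_i)=-\sum_{l\geq0}s^{l+1}\sum_it_i^l\,dt_i,$$
where $s$ is an indeterminate. The resulting connection has $p$-curvature $-a_d^*\theta$ by Corollary \ref{cor:additive}, and it defines $\Nm(\E)$.

Subschemes of $Y$ which map isomorphically onto their image form an \'etale scheme over $H^d$. For $d\gg0$ it is smooth, and $\Nm(\E)$ has been defined outside codimension two. So $\Nm(\E)$ extends uniquely to an invertible twisted sheaf. Put
$$\Nm(\F)=\Nm(\E)\otimes\Nm(\F\otimes\E^{-1}).$$
On $C^{(d)}$ this is the sheaf of invariants in the direct image of $\F^{\boxtimes d}$, and is independent of $\E$. For a second choice $\E'$, the resulting isomorphism $\Nm(\E')\cong\Nm(\E)\otimes\Nm(\E'\otimes\E^{-1})$ extends uniquely over codimension two. The local definitions therefore glue.
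\end{proof}

\begin{defi}
Let $T$ be an algebraic stack, flat and locally of finite type over $B$, with a $\lambda$-twisted rank one family $\F$ on $\So_T$. A \emph{kernel} of level $m$ for $\F$ consists of an invertible $(-\theta)$-twisted sheaf $\K$ on $T\times_BJ_m$, an associative and commutative isomorphism $\K(G\otimes G')\cong\K(G)\otimes\K(G')$, and an isomorphism $a^*\K\cong\F|_{C}$.
\end{defi}

We identify a kernel with its pullbacks to higher levels. It comes with isomorphisms $a_d^*\K\cong\Nm(\F)$ on $C^{(d)}$. Existence is proved by Deligne's descent argument from geometric class field theory.

\begin{lemma}\label{lemma:existence}
The universal family on $\M_D$ has a kernel of level $1$. The universal family on $\M_N$ has a kernel of level $nN$.
\end{lemma}

\begin{proof}
The stack $\M_D\times_BJ_1^{-d}$ is smooth. For $d\gg0$, the stack $\M_D\times_BC^{(d)}$ is open in an affine space bundle over it. The complement has codimension at least two, because $\M_D$ is flat over $B$. Pullback is therefore an equivalence on invertible twisted sheaves; this assertion is local on the base, where it is the familiar one for line bundles. Hence $\Nm(\F)$ descends. The same reasoning on products descends the multiplication and verifies its axioms. The rule $\K(G)=\K(G\otimes G')\otimes\K(G')^{-1}$, for $G'$ of very negative degree, extends $\K$ to all degrees.

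We apply this to $ND$, and write $J_1(ND)$ for the corresponding group scheme. Over $B$, the spectral curve $\Sigma_N$ for $ND$ has structure sheaf $\bigoplus_{i<n}L((N-1)D')^{-i}\subset\Oo_\Sigma$. In particular $\Oo_\Sigma(-nND')\subset\Oo_{\Sigma_N}(-ND')$. For $(G,\tau)\in J_{nN}$, take the sections of $G$ whose restriction to $nN\Delta$ lies in $\Oo_{\Sigma_N}\tau$. They form a line bundle on $\Sigma_N$, trivialised over $ND'$. This defines a homomorphism $J_{nN}\to J_1(ND)$ which respects Abel maps. By Corollary \ref{cor:additive} it respects $\theta$, so we can pull back the kernel.
\end{proof}

The test stacks are in general not reduced, so we cannot compare kernels on them by the same argument. We use flatness instead.

\begin{lemma}\label{lemma:uniqueness}
Let $T$ be flat and of finite type over $B$. Any two kernels for the same family are uniquely isomorphic at sufficiently high level.
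\end{lemma}

\begin{proof}
We may assume that $T$ is affine. The quotient of two kernels of level $m$ is a commutative extension $R$ of $J_{m,T}$ by $\Gm$, together with a lift $s\colon C_T\to R$ of $a$. An isomorphism at level $m'$ is a homomorphism $\sigma\colon J_{m',T}\to R$ over $J_{m,T}$ with $\sigma a=s$. Since $C^d\to J_{m'}^{-d}$ is faithfully flat for $d\gg0$, there is at most one such $\sigma$. It exists if, for all $d\gg0$, the map $(z_i)\mapsto\sum s(z_i)$ has equal pullbacks to
$$T\times_B\big(C^d\times_{J_{m'}}C^d\big).$$
Indeed, the descended maps are then additive, and extend uniquely to all degrees.

By primary decomposition, $\Oo(T)$ embeds in a finite product of Artin local rings $\Lambda_i$, one for each associated point. They are algebras over $k(B)$, since $T$ is flat. Extend scalars to $\overline{k(B)}$, choose coefficient fields containing this perfect field, and pass to their algebraic closures. We may thus assume that $\Lambda_i$ is finite over an algebraically closed field $K_i\supset k(B)$. As $C^d\times_{J_{m'}}C^d$ is flat over $B$, it suffices to check the equality over each $\Lambda_i$.

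The curve $\Sigma_{K_i}$ is smooth, and $s$ is a morphism from $\So_{K_i}$ to the Weil restriction of $R_{\Lambda_i}$, a smooth commutative group over $K_i$. After translation it lands in the identity component. By Rosenlicht's theorem \cite{Se}, a morphism from $\So_{K_i}$ to a commutative algebraic group factors through a generalised Jacobian with modulus supported on $\Delta$. It remains to choose $m'$ such that $m'\Delta$ dominates these finitely many moduli.
\end{proof}

\subsection{The integral kernel}

We recall the results on autoduality that we need. Parts (a)--(c) are due to Arinkin \cite{Ar}. Their validity for $p>2\gamma-1$, their formulation for stacks, and part (d) are in \cite[\S\S4.2--4.3]{Gr}. For smooth curves they are classical. Our sheaf differs from the one in these sources by $G\mapsto G^\vee$ in the second variable.

\begin{thm}[Arinkin, Groechenig]\label{thm:arinkin}
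Consider a flat projective family of integral curves with planar singularities and arithmetic genus $\gamma$, over a scheme $S$ of finite type over an algebraically closed field of characteristic $p$. Assume that $p>2\gamma-1$ or that the curves are smooth. Let $P$ be the stack of rank one families. There is a coherent sheaf $\Pb$ on $P\times_SP$ with the following properties.
\begin{itemize}
\item[(a)] It is flat over the first factor, with MCM fibres. Where $F$ or $G$ is invertible,
$$\Pb(F,G)=\det R\Gamma(F)\otimes\det R\Gamma(G)\otimes\det R\Gamma(F\otimes G)^{-1}\otimes\det R\Gamma(\Oo)^{-1}.$$
\item[(b)] Bimultiplicativity extends to $\Pb(F\otimes N,G)\cong\Pb(F,G)\otimes\Pb(N,G)$ for line bundles $N$, and likewise in the second variable.
\item[(c)] It is the kernel of an autoequivalence of $\QCoh(P)$.
\item[(d)] The stack of colength one inclusions $G\subset G^+$ is flat over $S$, with irreducible fibres in each degree. With $u',v'$ as above, $u'_*v'^*\Pb(F,-)\cong\Pb(F,-)\boxtimes F$, in families over $F\in P$.
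\end{itemize}
\end{thm}

By (a), $\Pb(F,I_Z)=\Nm_Z(F)$ if $F$ is invertible or $Z$ lies in the smooth locus. In (c) there is no difference between bounded and unbounded categories, since the inverse is also given by a kernel.

\begin{lemma}\label{lemma:hartogs}
Let $T$ and $Y$ be flat and of finite type over $B$. Let $j\colon Y_1\subset Y$ be an open subset which is dense in every fibre and contains the generic fibre. If a coherent sheaf $\mathcal G$ on $T\times_BY$ is flat over $T$ with MCM fibres, then $\mathcal G=j_*j^*\mathcal G$.
\end{lemma}

\begin{proof}
Consider a point outside $T\times_BY_1$, lying over $t\in T$. The fibre $\mathcal G_t$ has depth at least one there. The ring $\Oo_{T,t}$ has depth at least one too, since $T$ is flat and $t$ does not lie over the generic point of $B$. By flatness the two depths add.
\end{proof}

\begin{prop}\label{prop:extension}
Assume $p>2g-1$. Let $T$ be flat and of finite type over $B$, and let $\K$ be a kernel of level $m$ for a family $\F$ over $T$. Then $\Kb=j_*\K$ is a coherent twisted sheaf on $T\times_BW_m$, flat over $T$ with MCM fibres. For $d\gg0$, the isomorphism $a_d^*\Kb\cong\Nm(\F)$ extends to the locus where $\F$ is invertible along $Z$.
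\end{prop}

\begin{proof}
We may assume that $T$ is a scheme. By translating with \'etale local sections of $J_m\to B$, we reduce to degree $-d$ with $d\gg0$. Flat base change and Lemma \ref{lemma:hartogs} show that $a_d^*\Kb$ is the direct image of $\Nm(\F)$ from $T\times_BC^{(d)}$.

Fix a closed point $t\in T$ and a finite set $Q\subset\So_t$. Choose $Y$ and $\E$ as in the proof of Lemma \ref{lemma:norm}, such that each point of $Q$ has exactly one preimage in $Y$. Near these points the fibre at $t$ of $\F\otimes\E^{-1}$ embeds in $\Oo$. The curve is Gorenstein, so $\mathcal Ext^1$ from this fibre to $\Oo$ vanishes, and the embedding lifts to the family \cite[\S1]{AK}. Its image is the ideal of a subscheme which is flat and quasi-finite over $T$. After \'etale localisation at $t$, the part of this subscheme passing through $Q$ is finite over $T$ and embeds in $\Sigma_T$. Let $F\subset\Oo_{\Sigma_T}$ be its ideal.

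Now $F$ is an untwisted rank one family on the \emph{projective} curve $\Sigma_T$, and $\F\cong\E\otimes F$ near $Q$. Take $\Pb$ for the family $\Sigma/B$. Near the points $(t,Z)$ with $Z$ supported in $Q$, the sheaf $\Nm_Z(\E)\otimes\Pb(F,I_Z)$ extends $\Nm(\F)$ from $C^{(d)}$. It is flat over $T$ with MCM fibres. Lemma \ref{lemma:hartogs} gives
\begin{equation}\label{eq:model}
\Kb(\F,I_Z)\cong\Nm_Z(\E)\otimes\Pb(F,I_Z)
\end{equation}
on an \'etale neighbourhood of these points. This proves the first assertion. The second follows from Lemma \ref{lemma:hartogs} as well.
\end{proof}

By Lemma \ref{lemma:existence}, every test stack in Lemma \ref{lemma:presentation} carries a kernel. By Lemma \ref{lemma:uniqueness} these kernels are canonically compatible with all maps in the presentation. If $p>2g-1$, the same holds for the sheaves $\Kb$, by Proposition \ref{prop:extension} and Lemma \ref{lemma:hartogs}. Since they are flat over the test stacks, their derived and underived pullbacks agree. We obtain an object
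$$\Kb\in\QCoh(\Loc\times_BW,-\theta).$$

From now on we treat both theorems together, over a base $S$:
\begin{itemize}
\item[(I)] $S=B$ and $p>2g-1$;
\item[(II)] $S$ is as in Theorem \ref{thm:allp}. Here $W_{m,S}=J_{m,S}$, and $\Kb$ denotes the pullback of $\K$ to $S$.
\end{itemize}
We define
$$\Psi\colon\QCoh(W_S,\theta)\to\QCoh(\Loc_S),\qquad\Psi(M)=\bigoplus_{d\in\mathbb Z}\operatorname{pr}_{1*}\big(\Kb\otimes\operatorname{pr}_2^*M|_{W^d}\big).$$
Each $W^d\to B$ is flat, quasi-compact and quasi-separated. Hence $\Psi$ preserves colimits, is linear over $S$, and commutes with base change.

\subsection{The Langlands correspondence}

\begin{prop}\label{prop:fibrewise}
For every geometric point $b\colon\Spec K\to S$, the functor $\Psi_b\colon\QCoh(W_b,\theta)\to\QCoh(\Loc_b)$ is an equivalence.
\end{prop}

\begin{proof}
We use the notation of Subsection \ref{ssec:fibres}, and take $\Pb$ for the curve $\tilde\Sigma$. Theorem \ref{thm:arinkin} applies to it in both cases (I) and (II).

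By Beauville--Laszlo gluing, $W_b$ classifies rank one families on $\So_b$ with a trivialisation on the punctured formal neighbourhood of $\infty$. This description does not distinguish $\Sigma_b$ from $\tilde\Sigma$. We obtain a map $\rho\colon W_b\to P$, which is a torsor under the group scheme $\mathbf T$ of units on the formal neighbourhood of $\infty$ in $\tilde\Sigma$. Let $\K_0$ be the restriction of $\Kb$ to the point $\F_0$. By Proposition \ref{prop:extension} it is an invertible twisted sheaf on $W_b$.

\emph{Step 1: on $P\times W_b$ we have $r^*\Kb\cong\K_0\otimes\rho^*\Pb$.} We work on one component of $P$ at a time, and at a level $m$ where both sides are defined. Pull back to $P\times H^d_b$ for $d\gg0$. Both sides are then MCM. On
$$(\Pic\tilde\Sigma\times H_b^d)\cup(P\times C_b^{(d)})$$
both are canonically $\Nm(\F_0)\otimes\Nm(F)$. The complement has codimension at least two, so this isomorphism extends.

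Over the reduced stack $\Pic\tilde\Sigma\times W_{m,b}^{-d}$ the two sheaves are invertible. The isomorphism is therefore constant on the affine spaces which are the fibres of $a_d$. By density it descends everywhere. The descended isomorphisms respect translation by $\Oo(-z)$ for $z\in C(K)$, as can be checked on $C^{(d)}$. They thus extend to all degrees.

\emph{Step 2: descent along $\Gamma$.} By Theorem \ref{thm:arinkin}(b), translation by $\gamma\in\Gamma$ multiplies $\Pb(F,G)$ by the line bundle $\mathcal N(\gamma,G)=\Pb(\Oo(\gamma),G)$. Locally $\gamma$ is a difference of effective divisors supported on a thickening of $\infty$. Hence $\mathcal N(\gamma,G)=\Nm_\gamma(G)^{-1}$ is trivialised on $\Gamma\times W_b$ by $\tau$. This makes $\rho^*\Pb$ equivariant for $\Gamma$.

We claim that Step 1 matches this structure with the descent datum of $r^*\Kb$. It is enough to check this for $F$ invertible and $G=\Oo(-Z)$ with $Z\subset C_b$. There the descent datum of $r^*\Kb$ is the identity of $\Nm_Z(\F_0\otimes F)$, by construction. So is the other one, by Weil reciprocity. Indeed, the two trivialisations of Deligne's pairing $\Nm_Z\Oo(\gamma)\cong\Nm_\gamma\Oo(Z)$ are both given by the symbol $\langle1,1\rangle$ \cite[\S1.3]{De}.

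By Proposition \ref{prop:fibre}, after tensoring with $\K_0$ the functor $\Psi_b$ becomes the transform $\QCoh(W_b)\to\QCoh(P)^\Gamma$ with kernel $\rho^*\Pb$.

\emph{Step 3: Cartier duality.} The equivalence of Theorem \ref{thm:arinkin}(c) intertwines two actions of $\Gamma$ on $\QCoh(P)$: tensoring with $\mathcal N$ on the source, and translation on the target. It thus identifies the categories of equivariant objects.

Dualising the finite-dimensional algebras $\Oo(\Gamma_i)$, we see that an equivariant object for the first action is a module over the sheaf of algebras
$$\mathcal B=\varinjlim_i\,\big(\operatorname{pr}_{P*}\mathcal N|_{\Gamma_i\times P}\big)^\vee .$$
The trivialisation of $\rho^*\mathcal N$ gives a homomorphism $\mathcal B\to\rho_*\Oo_{W_b}$. Locally on $P$ it is the map $\varinjlim\Oo(\Gamma_i)^\vee\to\Oo(\mathbf T)$ induced, up to inversion, by the pairing $(\gamma,f)\mapsto\Nm_\gamma(f)$. This map is an isomorphism, by Contou-Carr\`ere's Cartier duality between $\Gamma$ and $\mathbf T$ \cite{CC}. Since $\rho$ is affine, $\mathcal B$-modules form the category $\QCoh(W_b)$. The resulting equivalence with $\QCoh(P)^\Gamma$ is the transform of Step 2.
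\end{proof}

The curves $\tilde\Sigma$ do not fit into a flat family, so this argument cannot be carried out over $S$. The following property takes its place.

\begin{prop}\label{prop:products}
The functor $\Psi$ preserves products.
\end{prop}

\begin{proof}
A cone in a limit of categories is a limit cone if its image in each term is one. By Lemma \ref{lemma:presentation} it thus suffices to treat the composition $\Psi_T$ of $\Psi$ with pullback to $T$, where $T$ is the base change to $S$ of a test stack.

The category $\QCoh(T)$ is the product of its weight components. The restriction of $\Kb$ to $W^d$ has weight $-d$, so different degrees contribute to different components, and we may fix $d$. Each component is the category of modules over an Azumaya algebra on a quasi-compact separated algebraic space. It is therefore generated by perfect complexes.

Let $A$ be such a complex. Choose a level $m$ at which $\Kb$ is defined over $T$, and let $\rho_m\colon W^d_S\to W^d_{m,S}$ be the projection. The projection formula gives
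$$R\operatorname{Hom}(A,\Psi_TM)=R\Gamma\big(W^d_{m,S},\ \rho_{m*}M\otimes\mathcal Q\big),\qquad\mathcal Q=\operatorname{pr}_{2*}(A^\vee\otimes\Kb).$$
We claim that $\mathcal Q$ is perfect. In case (I) it is bounded and coherent, since $T$ is a $\Gm$-gerbe over a proper $B$-space, and $W_m^d$ is smooth over $k$. In case (II) the complex $A^\vee\otimes\Kb$ is perfect, and $T$ is a $\Gm$-gerbe over a proper flat $S$-space. The claim follows in both cases.

The right-hand side is therefore $R\operatorname{Hom}(\rho_m^*\mathcal Q^\vee,M)$, which commutes with products in $M$.
\end{proof}

By \eqref{eq:basechange}, the functor $\Psi_b$ is the base change of $\Psi$ to $b$. Propositions \ref{prop:fibrewise} and \ref{prop:products} verify the hypotheses of Lemma \ref{lemma:criterion}. Hence $\Psi$ is an equivalence.

\subsection{The Hecke eigenproperty}

Let $\F$ now denote the universal twisted sheaf on $\Loc\times_B\So$, that is, the universal connection. The kernel $\Kb$ also defines a functor
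$$\Psi_\Sigma\colon\QCoh(W_S\times_B\So,\theta+\lambda)\to\QCoh(\Loc_S\times_B\So,\lambda).$$
The next statement completes the proofs of Theorems \ref{thm:main} and \ref{thm:allp}.

\begin{thm}
There is an isomorphism of functors $\Psi_\Sigma\circ\mathbb H\cong\Psi(-)\otimes\F$.
\end{thm}

\begin{proof}
By base change and the projection formula, it suffices to construct isomorphisms
\begin{equation}\label{eq:hecke}
u'_*v'^*\Kb\cong\Kb\otimes\F\qquad\text{on }T\times_BW_m\times_B\So,
\end{equation}
for all test stacks $T$, compatibly with pullback. Over $J_m\times_BC$ the map $u'$ is an isomorphism and $G=G^+(-z)$. There \eqref{eq:hecke} is part of the structure of a kernel. This settles case (II).

In case (I) we show that both sides are $T$-flat sheaves with MCM fibres. By Lemma \ref{lemma:hartogs} the isomorphism then extends uniquely, and uniqueness gives the compatibilities. For the right-hand side the assertion is clear.

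For the left-hand side we translate and pull back along $a_d$, for $d\gg0$. Then $G^+=I_Z$ and $G=I_{Z'}$ with $Z\subset Z'$. Near a point $(t,Z,z)$ we apply \eqref{eq:model}, with $Q$ containing $z$ and the support of $Z$. We have
$$\Nm_{Z'}(\E)\cong\Nm_Z(\E)\otimes\E_z .$$
Indeed, both sides are invertible on a scheme which is smooth over $\Hh_m$, hence smooth over $k$ by Lemma \ref{lemma:theta}. They agree where $Z'\subset C$, and the complement has codimension at least two by Theorem \ref{thm:arinkin}(d). The left-hand side of \eqref{eq:hecke} is thus locally isomorphic to
$$\Nm_Z(\E)\otimes\E_z\otimes u'_*v'^*\Pb(F,-).$$
By Theorem \ref{thm:arinkin}(a) and (d), this is a $T$-flat sheaf with MCM fibres.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:eigen}]
On $\M_D$ the kernel has level $1$, by Lemma \ref{lemma:existence}. Let $\operatorname{Aut}_E$ be the restriction of $\iota^*\Kb$ to the point $(E,\nabla)$. It is a non-zero $\theta$-twisted coherent sheaf, supported on a fibre of $W_1\to B$. Restrict \eqref{eq:hecke} to this point and apply $\iota$, which exchanges $(u',v')$ with $(u,v)$. This gives $\mathbb H(\operatorname{Aut}_E)\cong\operatorname{Aut}_E\boxtimes(E,\nabla)|_U$.
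\end{proof}

\end{document}
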